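# Logarithmic Regret without a Gradient Oracle, with Applications to Multi-Server Queues and Queueing Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online gradient methods can tune the price and capacity of a queue with $O(\log T)$ regret, provided that a gradient estimator is supplied. The classical estimators require either a model of the dynamics with continuous sample costs, or the densities of the inputs. We show that neither is needed. We consider any stable regenerative system whose rules do not depend on the unit of time and whose decisions rescale observed random durations. Our algorithm knows neither the dynamics nor the distributions, yet attains mean square error $O(1/T)$ and regret $O(\log T)$. The objective need not be convex, and the densities need only be slightly smoother than finite Fisher information requires. The key fact is that scale invariance makes the expected cost a smooth function of each single duration, however discontinuous the sample paths are. Lower bounds show that $\log T$ is optimal, and that worst-case regret is polynomial for rougher densities or without scale invariance. The results cover multiclass multi-server queues, and networks of arbitrary topology with abandonment or a bounded population.

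## 1 Introduction

A service provider who sets prices and service rates faces the problem
$$\min_{\vartheta\in\Theta} f(\vartheta), \tag{1}$$
where $f(\vartheta)$ is the long-run average cost of a stochastic system operated under the decision $\vartheta$. The function $f$ is unknown, and it can be probed only by running the system and paying the resulting costs. Li, Liang, Chen and Zhang (2023) showed that stream stochastic gradient descent (SGD) solves (1) with mean square error $O(1/T)$ and regret $O(\log T)$. Their framework starts from a known function $H$ of the decision and the state whose stationary mean is $\nabla f$. They apply it to the GI/GI/1 queue and to an inventory system, and they leave multi-server queues and other complex systems open.

For a complex system, the first obstacle is that no such $H$ may be available. There are two classical ways to build one. Infinitesimal perturbation analysis (IPA) differentiates the sample path. It needs a model of the dynamics, and it is generally biased when a small perturbation can make the cost jump, as happens with priorities, blocking and abandonment. The likelihood ratio (LR) method differentiates the input densities. It tolerates jumps, but those densities must be known. Finite differences avoid both requirements at a high price: a learner who sees only noisy costs has worst-case regret of order $\sqrt T$, even for smooth and strongly convex objectives (Shamir, 2013).

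This leads to our question: *is logarithmic regret possible when both the dynamics and the distributions are unknown?*

We show that it is. Service times are random, so the system continually experiments on itself: a short service is a small trial of a faster server. To turn these trials into a gradient estimate with error $T^{-1/2}$, the expected cost must depend smoothly on each single duration. We prove that this smoothness is automatic. The rules of a queue do not depend on the unit of time, so lengthening one duration is equivalent to shortening all the others, and that operation only shifts their densities on the logarithmic scale.

### 1.1 Our Contributions

**A gradient estimator that needs no model.** From $m$ regenerative cycles run at one decision, we estimate $\nabla f$ at the rate $m^{-1/2}$ (Proposition 1). The estimator uses only the cost statistics of each cycle and the controlled durations. It does not perturb the decision and has no tuning parameter. Its analysis rests on a smoothing lemma for scale-invariant systems (Lemma 2), which is the main new ingredient.

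**Convergence and regret without convexity.** We obtain mean square error $O(1/T)$ and regret $O(\log T)$ (Theorems 1 and 2). These are the rates previously obtained with a known $H$. We assume only a nondegenerate global minimum, so other local minima are allowed.

**A sharp boundary.** Suppose that the square roots of the densities of the log-durations have $s$ derivatives in $L^2$. The case $s=1$ is finite Fisher information. We show that the worst-case regret is of order $\log T$ for $s>1$, at most $O(\log^2T)$ for $s=1$, and polynomial for $s<1$. Without scale invariance it is polynomial for every finite $s$. The lower bounds (Theorem 3) hold even for a learner who knows the dynamics.

**Queueing networks.** We verify the structural conditions for multiclass multi-server queues and for general networks with abandonment or a bounded population (Proposition 2). To our knowledge, these are the first logarithmic regret bounds for pricing and capacity sizing in such systems with unknown general distributions.

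### 1.2 Organization of the Paper

Section 2 reviews earlier work. Section 3 presents the model, the algorithm, and the upper and lower bounds. Section 4 treats queueing applications, and Section 5 discusses limitations. The proofs are in the appendices.

## 2 Literature Review

### 2.1 Online Optimization of Queues

L'Ecuyer and Glynn (1994) proved convergence of stochastic approximation for the GI/GI/1 queue with IPA, LR and finite-difference gradients. Using IPA, Chen, Liu and Hong (2024) obtained regret $O(\log^2T)$, which Li et al. (2023) improved to $O(\log T)$. Che, Dong and Tong (2024) analyze SGD for general adaptive data, again given a gradient estimator. Bodas et al. (2025) construct an IPA estimator for a single-server queue with balking. Chen, Hong and Liu (2026) use finite differences in the M/GI/1 queue and obtain regret $O(\sqrt T\log T)$. They also treat the demand curve as unknown, whereas we take it as known, like Li et al.

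### 2.2 Gradient Estimation for Discrete-Event Systems

See Glasserman (1991) for IPA, Heidelberger et al. (1988) for its failures, and Reiman and Weiss (1989) and Glynn (1990) for the LR method. Che, Dong and Namkoong (2024) observe that these tools do not cover general networks with unknown distributions. They propose a smoothed pathwise estimator, which is biased and uses the dynamics. Moving a parameter from the cost into the densities by a change of variables is the push-out idea of Rubinstein (1992). We use a related change of variables to prove regularity, without ever evaluating a density.

### 2.3 Average Derivatives

Average derivatives of smooth regression functions can be estimated at the parametric rate (Härdle and Stoker, 1989; Powell, Stock and Stoker, 1989). Lai and Wager (2026) study infinitesimal policy effects in dynamic settings. Our weights are of the minimax linear type studied by Hirshberg and Wager (2021), applied to a Fourier class in the spirit of Barron (1993). That literature assumes the regularity of the regression function. We derive it for systems whose dynamics are arbitrary measurable maps. The geometric epochs and median estimates in our outer loop are standard (Hazan and Kale, 2014; Nemirovski and Yudin, 1983).

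## 3 Main Results

### 3.1 The Algorithm and Assumptions

The system runs in cycles, for example from one arrival to an empty system until the next. Each cycle has its own independent inputs. These are an auxiliary random element $U$, which holds class labels and routing coins, and variables $\varepsilon_{i,k}$ for $1\le i\le d$ and $k\ge1$. The variable $\varepsilon_{i,k}$ has density $p_i$ on $\mathbb R$. Given $a\in\mathbb R^d$, the $k$-th *duration* of type $i$ is
$$D_{i,k}=\exp(a_i+\varepsilon_{i,k}).$$

The system requests durations one at a time, taking those of each type in the order of $k$. Through an arbitrary measurable rule, $U$ and the durations received so far determine which type is requested next, or whether the cycle ends. Let $N_i$ be the number of requests of type $i$, and let $N=\sum_iN_i$. The cycle reports statistics $X=(X_0,\dots,X_r)$, which are measurable functions of $U$ and the requested durations. The statistic $X_0>0$ is the cycle length. The rules and the law of $U$ do not depend on $a$.

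The decision $\vartheta$ lies in a compact convex subset $\Theta$ of a Euclidean space and may be changed between cycles. It sets $a=a(\vartheta)$, and the cycle costs $\langle\kappa(\vartheta),X\rangle$. The maps $a$ and $\kappa$ are known and continuously differentiable. Type $i$ is *controlled* if $a_i$ is not constant. With $x(a)=\mathbb E_aX$, the long-run average cost and its gradient are
$$f=\frac{\langle\kappa,x\rangle}{x_0},\qquad \nabla f=\frac1{x_0}\Big[\sum_jx_j\nabla\kappa_j+\sum_{i\text{ controlled}}\big(\langle\kappa,\partial_ix\rangle-f\,\partial_ix_0\big)\nabla a_i\Big], \tag{2}$$
where $\partial_i=\partial/\partial a_i$.

After each cycle, the learner sees $X$ and the requested durations of the controlled types. It knows neither the rules nor the densities. Let $f^\star=\min_\Theta f$, and let $\vartheta^{(t)}$ and $X^{(t)}$ belong to cycle $t$. The regret over $T$ cycles is
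$$R(T)=\sum_{t=1}^T\mathbb E\big[\langle\kappa(\vartheta^{(t)}),X^{(t)}\rangle-f^\star X_0^{(t)}\big]=\sum_{t=1}^T\mathbb E\big[x_0(a(\vartheta^{(t)}))\,(f(\vartheta^{(t)})-f^\star)\big].$$

**Assumption 1 (Nondegenerate optimum).** There are a minimizer $\vartheta^\star$ and constants $K_1>K_0>0$ and $r_0,\Delta>0$ such that, for $\vartheta\in\Theta$:

(a) if $\|\vartheta-\vartheta^\star\|\le r_0$, then $\langle\vartheta-\vartheta^\star,\nabla f(\vartheta)\rangle\ge K_0\|\vartheta-\vartheta^\star\|^2$ and $\|\nabla f(\vartheta)\|\le K_1\|\vartheta-\vartheta^\star\|$;

(b) if $\|\vartheta-\vartheta^\star\|\ge r_0/2$, then $f(\vartheta)\ge f^\star+\Delta$.

This holds whenever $f$ has a unique global minimizer, the minimizer is interior, and $f$ is $C^2$ near it with positive definite Hessian. The convexity condition of Li et al. is the special case $r_0>2\operatorname{diam}\Theta$.

**Assumption 2 (Scale invariance).** There are exponents $\alpha_0,\dots,\alpha_r$ with the following property. Multiplying all durations by any $b>0$ leaves the sequence of requests unchanged and multiplies $X_j$ by $b^{\alpha_j}$.

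Counts have exponent $0$, and waiting times have exponent $1$. A comparison between a waiting time and a random patience time respects the assumption. A deterministic deadline does not.

Put $w(z)=1+|z|+e^z$. We write $\mathbb E_a[\,\cdot\mid\varepsilon_{i,k}=z]$ for the expectation with $z$ substituted for $\varepsilon_{i,k}$.

**Assumption 3 (Stability).** There is a bounded open set $A\supset a(\Theta)$ on which $x_0(a)$ and, for each controlled $i$, $\mathbb P_a(N_i\ge1)$ are bounded away from zero. For each $q\ge1$ there is $C_q$ such that, for all $a\in A$, controlled $i$, $k\ge1$ and $z\in\mathbb R$,
$$\mathbb E_a\big[(N+\|X\|)^q\mid\varepsilon_{i,k}=z\big]\le C_q\,w(z)^{C_q}.$$

Thus one unusual duration has at most a polynomial effect on the cycle. Next, let $H^s$ be the $L^2$ Sobolev space on $\mathbb R$. Define the score $\psi_i=-p_i'/p_i$, with $\psi_i=0$ where $p_i=0$.

**Assumption 4 (Input densities).** For some $s\ge1$ and all $i$, we have $\sqrt{p_i}\in H^s$ and $\int w^q(1+\psi_i^2)p_i<\infty$ for every $q$.

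Exponential, gamma, Weibull and lognormal durations, and their finite mixtures, satisfy this with $s=2$. In the upper bounds we take $s\le2$ without loss of generality. Assumptions 3 and 4 imply that $N+\|X\|$ has moments of all orders, bounded uniformly on $A$.

We now describe the gradient estimator. Fix a smooth function $\varphi\ge0$ supported in $[-1,1]$ whose translates $\varphi_l=\varphi(\cdot-l)$, $l\in\mathbb Z$, sum to one. For $l,\nu\in\mathbb Z$, put
$$b_{l,\nu}(z)=\varphi_l(z)e^{\mathrm i\pi\nu z/2},\qquad \rho_\nu=(1+|\nu|)\sqrt{\log(e+|\nu|)}.$$
Integration by parts gives $\int b_{l,\nu}\psi_ip_i=\int b_{l,\nu}'p_i$. The estimator replaces the unknown score by weights that approximately satisfy these identities on the sample.

**Algorithm 1 (Gradient estimate from $m$ cycles at $\vartheta$).** For each controlled type $i$:

1. For cycle $t$, draw $J_t$ independently with $\mathbb P(J_t=k)=1/(k(k+1))$. If $N_i\ge J_t$ in that cycle, set $I_t=1$ and record $Z_t=\log D_{i,J_t}-a_i(\vartheta)$ and $Y_t=J_t(J_t+1)X^{(t)}$. Otherwise set $I_t=0$.
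2. For each $l$, let $S_l=\{t:I_t=1,\ |Z_t-l|<1\}$. Let $\hat\gamma^{\,l}\in\mathbb R^{S_l}$ minimize the strictly convex function
$$F_l(\gamma)=\frac1m\sum_{t\in S_l}\gamma_t^2+\max_{|\nu|\le\sqrt m}\frac1{m\rho_\nu^2}\Big|\sum_{t\in S_l}\big(\gamma_tb_{l,\nu}(Z_t)-b_{l,\nu}'(Z_t)\big)\Big|^2 .$$
3. Set $\hat G_i=m^{-1}\sum_l\sum_{t\in S_l}\hat\gamma^{\,l}_t\,\varphi_l(Z_t)\,Y_t$.

Return $\hat H$, obtained from (2) by substituting the sample mean of $X$ for $x$ and $\hat G_i$ for $\partial_ix$.

For the outer loop, set
$$\eta=K_0/K_1^2,\qquad \delta=K_0^2/K_1^2,\qquad m_n=\lceil(1+\delta/4)^n\rceil .$$
Choose a finite grid $\mathcal G\subset\Theta$ that contains a point with $f\le f^\star+\Delta/3$. Choose $m_0$ so that, at each grid point, the plug-in estimate of $f$ from $m_0$ cycles has error at least $\Delta/3$ with probability at most $1/16$. By Lemma 1 below and Chebyshev's inequality, any sufficiently fine grid and sufficiently large $m_0$ will do.

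**Algorithm 2 (SGD without a gradient oracle).** Start from any $\tilde\vartheta_1\in\Theta$. In epoch $n=1,2,\dots$:

1. Run $m_0$ cycles at each grid point and estimate $f$ there. Let $\bar\vartheta_n$ be the grid point whose $n$ estimates so far have the smallest median.
2. Let $\vartheta_n$ be the projection of $\tilde\vartheta_n$ onto $\{\vartheta\in\Theta:\|\vartheta-\bar\vartheta_n\|\le r_0/2\}$.
3. Run $m_n$ cycles at $\vartheta_n$, compute $\hat H_n$ by Algorithm 1, and set $\tilde\vartheta_{n+1}=\vartheta_n-\eta\hat H_n$.

### 3.2 Finite-time Convergence and Regret Bound

Below, $C$ denotes constants that depend only on the dimensions, $\Theta$, $a$, $\kappa$, the algorithm's inputs, and the constants and bounds in the assumptions. In particular, they are uniform over $a\in A$.

For a controlled type $i$ and a statistic $X_j$, define the *response function*
$$g(z)=\sum_{k\ge1}\mathbb E_a\big[X_j\mathbf 1\{N_i\ge k\}\mid\varepsilon_{i,k}=z\big].$$
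The first lemma is the LR formula, written as a one-dimensional integral.

**Lemma 1 (Gradient formula).** *Under Assumptions 3 and 4, $x$ is continuously differentiable on $A$ with bounded derivative, and $\partial_ix_j(a)=\int g\,\psi_i\,p_i$.*

The second lemma shows that $g$ is smooth, although $X_j$ is merely a measurable function of the durations.

**Lemma 2 (Scale invariance implies smoothness).** *Under Assumptions 2–4, for every $l\in\mathbb Z$ there are coefficients $c_{l,\nu}$ such that*
$$g(z)=\sum_{\nu\in\mathbb Z}c_{l,\nu}e^{\mathrm i\pi\nu z/2}\quad\text{on }[l-1,l+1],\qquad \sum_\nu(1+|\nu|)^s|c_{l,\nu}|\le C\,w(l)^C .$$

The coefficients are controlled in $\ell^1$, although the hypothesis on the densities is an $L^2$ condition. This gain is what allows every $s>1$. Put $\lambda(m)=1$ if $s>1$, and $\lambda(m)=\log(em)$ if $s=1$.

**Proposition 1 (Gradient estimation).** *Under Assumptions 2–4, for every $\vartheta\in\Theta$ and $m\ge1$,*
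$$\mathbb E\|\hat G_i-\partial_ix\|^2\le \frac{C\lambda(m)}m,\qquad \mathbb E\min\{1,\|\hat H-\nabla f(\vartheta)\|^2\}\le \frac{C\lambda(m)}m .$$

**Theorem 1 (Convergence).** *Under Assumptions 1–4, Algorithm 2 satisfies*
$$\mathbb E\|\vartheta_n-\vartheta^\star\|^2\le C\lambda(m_n)/m_n .$$

The first $n$ epochs use on the order of $m_n$ cycles. For $s>1$, the mean square error after $T$ cycles is therefore $O(1/T)$.

**Theorem 2 (Regret).** *Under Assumptions 1–4, for all $T\ge2$, Algorithm 2 satisfies*
$$R(T)\le C\log T\quad\text{if }s>1,\qquad R(T)\le C\log^2T\quad\text{if }s=1 .$$

### 3.3 Lower Bounds

**Theorem 3 (Optimality and necessity).** *In each case below there is a family of systems, satisfying the stated assumptions with common constants, and a constant $c>0$ with the following property. For all large $T$, every policy has the stated regret on some member of the family. This holds even if the policy knows the rules and observes all durations.*

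*(a) Under Assumptions 1–4, with any fixed $s\ge1$: $R(T)\ge c\log T$.*

*(b) Under Assumptions 1–3, with Assumption 4 weakened to $\sqrt{p_i}\in H^s$ for a fixed $0\le s<1$ and $\int w^qp_i<\infty$ for all $q$: $R(T)\ge c\,T^{(1-s)/(2-s)}$.*

*(c) Under Assumptions 1, 3 and 4, with any fixed $s\ge2$ but without scale invariance: $R(T)\ge c\,T^{1/s}$.*

For $s>1$, the minimax regret is thus of order $\log T$, whether or not the dynamics are known. Parts (b) and (c) are worst-case statements, and a particular system may be easier.

## 4 Online Optimization Examples

### 4.1 Problem Formulation

We consider networks with finitely many servers and the following features.

- Customers arrive in a renewal stream of type 1, whose interarrival times have unbounded support. Their classes are drawn through $U$. This includes independent Poisson streams for the classes, with a fixed class mix.
- Each customer joins at most $L$ queues. At each queue the customer may hold a patience time while waiting, and may receive one service. A service runs to completion once started.
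- Each service or patience time is the next unused duration of some type in $\{2,\dots,d\}$. Patience times are uncontrolled, so they need not be observed.
- Balking, admission, routing and scheduling are decided at event times. The rule may be any function of $U$ and the order of the events so far in the cycle, provided that some service is in progress whenever the network is nonempty.

A cycle runs from one arrival to an empty network until the next. The statistics are the cycle length, event counts, and time integrals of functions of the event history. We require $\|X\|\le C(N+X_0)^C$, and that each controlled type is used with probability bounded away from zero.

For pricing and capacity sizing, take $\vartheta=(p,\mu_2,\mu_3,\dots)$, where $p$ is the price and the $\mu_i$ are service rates. Given a known demand curve $\lambda_0(p)$, put $a_1=-\log\lambda_0(p)$, and put $a_i=-\log\mu_i$ for the service types. Let $X$ consist of the cycle length, the integrated number of customers, the number served, and the number lost. A staffing cost $\zeta(\mu)$, a holding cost $h_0$ and a loss penalty $h_1$ give $\kappa=(\zeta(\mu),h_0,-p,h_1)$.

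### 4.2 Application of the Framework

**Proposition 2.** *Let Assumption 4 hold. Then Assumptions 2 and 3 hold in each of the following cases.*

*(a) **Multi-server queue.** There is one station with $c$ servers, and $L=1$. Classes are i.i.d., and each class has its own service type. No server idles while a customer waits, and the offered load per server is below one throughout $\Theta$.*

*(b) **Bounded population.** The number of customers in the network never exceeds a fixed bound.*

*(c) **Impatient customers.** Every customer who is not in service holds a patience time and leaves when it expires.*

**Corollary 1.** *In each of these cases, if Assumption 1 holds and $s>1$, then Algorithm 2 has mean square error $O(1/T)$ and regret $O(\log T)$.*

Case (a) includes the GI/GI/$c$ queue, with or without priorities. Cases (b) and (c) allow any topology, including re-entrant routes. The learner needs to know neither the topology nor the scheduling rule.

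## 5 Discussion

For scale-invariant systems with regular input densities, the rates of gradient-based learning do not depend on having a gradient oracle. The randomness of the durations supplies the local exploration, and scale invariance supplies the smoothness needed to use it.

The result has several limits. Regeneration times must be observable, and the constants grow with the moments of the cycle, so they can be large for big networks. All durations must have densities, whereas the IPA analysis of GI/GI/1 by Li et al. allows singular interarrival times. Decisions must act on the dynamics by rescaling durations, which excludes base-stock levels. The algorithm works in batches and solves convex programs, so an update costs more than a step of stream SGD. Finally, Assumption 1 is a hypothesis on the objective, and the outer loop uses its constants.

Natural next questions are whether the extra logarithm at $s=1$ is necessary, whether regeneration can be replaced by mixing, and how to construct asymptotically exact confidence intervals without a gradient oracle.

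## References

- Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. *IEEE Trans. Inform. Theory* 39.
- Bodas, S. A., Honnappa, H., Mandjes, M., and Ravner, L. (2025). A stochastic optimization algorithm for revenue maximization in a service system with balking customers. arXiv:2512.21350.
- Che, E., Dong, J., and Namkoong, H. (2024). Differentiable discrete event simulation for queuing network control. arXiv:2409.03740.
- Che, E., Dong, J., and Tong, X. T. (2024). Stochastic gradient descent with adaptive data. arXiv:2410.01195.
- Chen, X., Hong, G., and Liu, Y. (2026). Online learning and optimization for queues with unknown arrival rate and service distribution. *Oper. Res.* 74.
- Chen, X., Liu, Y., and Hong, G. (2024). An online learning approach to dynamic pricing and capacity sizing in service systems. *Oper. Res.* 72.
- Gill, R. D., and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.
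- Glasserman, P. (1991). *Gradient Estimation via Perturbation Analysis.* Kluwer.
- Glynn, P. W. (1990). Likelihood ratio gradient estimation for stochastic systems. *Commun. ACM* 33.
- Härdle, W., and Stoker, T. M. (1989). Investigating smooth multiple regression by the method of average derivatives. *J. Amer. Statist. Assoc.* 84.
- Hazan, E., and Kale, S. (2014). Beyond the regret minimization barrier: optimal algorithms for stochastic strongly-convex optimization. *J. Mach. Learn. Res.* 15.
- Heidelberger, P., Cao, X.-R., Zazanis, M. A., and Suri, R. (1988). Convergence properties of infinitesimal perturbation analysis estimates. *Management Sci.* 34.
- Hirshberg, D. A., and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* 49.
- Lai, I., and Wager, S. (2026). Estimating dynamic infinitesimal policy effects under sequential unconfoundedness. arXiv:2604.05639.
- L'Ecuyer, P., and Glynn, P. W. (1994). Stochastic optimization by simulation: convergence proofs for the GI/G/1 queue in steady-state. *Management Sci.* 40.
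- Li, X., Liang, J., Chen, X., and Zhang, Z. (2023). Convergence and inference of stream SGD, with applications to queueing systems and inventory control. arXiv:2309.09545.
- Nemirovski, A. S., and Yudin, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization.* Wiley.
- Powell, J. L., Stock, J. H., and Stoker, T. M. (1989). Semiparametric estimation of index coefficients. *Econometrica* 57.
- Reiman, M. I., and Weiss, A. (1989). Sensitivity analysis for simulations via likelihood ratios. *Oper. Res.* 37.
- Rubinstein, R. Y. (1992). Sensitivity analysis of discrete event systems by the "push out" method. *Ann. Oper. Res.* 39.
- Shamir, O. (2013). On the complexity of bandit and derivative-free stochastic convex optimization. *COLT.*
- Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

## Appendix A Proofs for Section 3.2

In A.1–A.3 we fix a controlled type $i$ and one statistic. We write $X,x,\alpha,p,\psi$ for $X_j,x_j,\alpha_j,p_i,\psi_i$. Three facts follow from the way durations are requested.

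- The event $\{N_i\ge k\}$ does not depend on $\varepsilon_{i,k}$.
- On $\{N_i<k\}$, neither $X$ nor $N$ depends on $\varepsilon_{i,k}$.
- The variable $X\mathbf 1\{N=n,N_i\ge k\}$ depends only on $U$ and the first $n$ durations of each type.

### A.1 Proof of Lemma 1

Fix $n$. The variable $X\mathbf 1\{N=n\}$ is a function of $U$ and the first $n$ log-durations of each type, and this function does not involve $a$. Write the joint density of these log-durations as $Q_a^2$. Since every $\sqrt{p_{i'}}$ lies in $H^1$, the map $a\mapsto Q_a$ is continuously differentiable into $L^2$, with
$$\partial_iQ_a=\tfrac12Q_aV_n,\qquad V_n=\sum_{k\le n}\psi(\varepsilon_{i,k}).$$
For bounded $X$, the function $\mathbb E_a[X\mathbf 1\{N=n\}]$ is therefore $C^1$, with partial derivative $\mathbb E_a[X\mathbf 1\{N=n\}V_n]$.

We have $\mathbb EV_n^2\le Cn^2$. By Cauchy–Schwarz and the moment bounds on $N+|X|$, both the function and its derivative converge uniformly on $A$ when a truncation of $X$ is removed, and again when we sum over $n$. The same argument applies to every coordinate of $a$. Hence $x$ is $C^1$ with bounded derivative, and
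$$\partial_ix=\sum_n\sum_{k\le n}\mathbb E_a[X\mathbf 1\{N=n\}\psi(\varepsilon_{i,k})],$$
with absolute convergence. The event $\{N_i<k\}$ contributes nothing, by the first two facts and $\int\psi p=0$. Conditioning on $\varepsilon_{i,k}$ and summing gives $\int g\psi p$. ∎

### A.2 Proof of Lemma 2

Write $g=\sum_n\sum_{k\le n}g_{n,k}$, where
$$g_{n,k}(z)=\mathbb E_a[X\mathbf 1\{N=n,N_i\ge k\}\mid\varepsilon_{i,k}=z].$$
For a function $h$ with Fourier transform $\hat h$, put $\|h\|_*=\int(1+|\omega|)^s|\hat h(\omega)|\,d\omega$. Fix $l$, $n$ and $k$.

**Step 1: $g_{n,k}$ is a mixture of convolutions.** Let $\xi\in\mathbb R^M$, with $M=d(n+1)-1\ge1$, collect the first $n+1$ inputs of each type except $\varepsilon_{i,k}$. Write its density as $Q^2$, where $Q$ is a product of functions $\sqrt{p_{i'}}$. Let $\Lambda(U,\xi)$ be the value of $X\mathbf 1\{N=n,N_i\ge k\}$ when $\varepsilon_{i,k}=0$.

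Subtracting $z$ from every input multiplies all durations by $e^{-z}$. By Assumption 2, the value of $X\mathbf 1\{N=n,N_i\ge k\}$ when $\varepsilon_{i,k}=z$ is therefore $e^{\alpha z}\Lambda(U,\xi-z\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.

Change variables to $\xi=(0,v)+y\mathbf 1$, with $v\in\mathbb R^{M-1}$ and $y\in\mathbb R$. The Jacobian is one, and if $M=1$ there is no integral over $v$. Let $\Lambda_v(y)$ and $Q_v(y)$ be the resulting functions of $y$. Then
$$e^{-\alpha z}g_{n,k}(z)=\mathbb E_U\int dv\int\Lambda_v(y-z)\,Q_v(y)^2\,dy. \tag{3}$$

Take a smooth function $\theta$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\theta(y-j)^2=1$. Define
$$Q_{v,j}=\theta(\cdot-j)\,Q_v,\qquad \Lambda_{v,j}=\Lambda_v\,\mathbf 1_{[j-l-3,\;j-l+3]},\qquad h_{v,j}(z)=\int\Lambda_{v,j}(y-z)\,Q_{v,j}(y)^2\,dy .$$
For $|z-l|\le2$, the right side of (3) equals $h_{n,k}(z)$, where $h_{n,k}=\mathbb E_U\int dv\sum_jh_{v,j}$.

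**Step 2: each convolution has a summable transform.** For $u\in H^s$, Young's inequality applied to $\hat u*\hat u$ gives $\|u^2\|_{H^s}\le C\|\hat u\|_1\|u\|_{H^s}$. Splitting the frequency integral at a level $R$ and optimizing over $R$ gives $\|\hat u\|_1\le C\|u\|_2^{1/2}\|u\|_{H^1}^{1/2}$. By Cauchy–Schwarz in frequency and $s\ge1$,
$$\|h_{v,j}\|_*\le C\|\Lambda_{v,j}\|_2\,\|Q_{v,j}^2\|_{H^s}\le C\|\Lambda_{v,j}\|_2\,\|Q_{v,j}\|_2^{1/2}\,\|Q_{v,j}\|_{H^s}^{3/2}.$$
Hölder's inequality over $(U,v,j)$ now yields $\|h_{n,k}\|_*\le C\,B_1^{1/4}B_2^{3/4}$, where
$$B_1=\mathbb E_U\int dv\sum_j\|\Lambda_{v,j}\|_2^4\,\|Q_{v,j}\|_2^2,\qquad B_2=\int dv\sum_j\|Q_{v,j}\|_{H^s}^2 .$$

**Step 3: bounding $B_1$.** For $|y-j|\le1$, Cauchy–Schwarz on an interval of length six gives
$$\|\Lambda_{v,j}\|_2^4\le6\int_{|z-l|\le4}\Lambda_v(y-z)^4\,dz .$$
Multiply by $Q_{v,j}(y)^2$, sum over $j$, and integrate over $y$, $v$ and $U$. Reversing the change of variables and applying Assumption 3 with $q=28$, we obtain
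$$B_1\le6\int_{|z-l|\le4}e^{-4\alpha z}\,\mathbb E_a[X^4\mathbf 1\{N=n\}\mid\varepsilon_{i,k}=z]\,dz\le Ce^{-4\alpha l}\,w(l)^C\,n^{-24}.$$

**Step 4: bounding $B_2$.** The inequality $\sum_j\|\theta(\cdot-j)u\|_{H^s}^2\le C\|u\|_{H^s}^2$ holds for $s=0$ and $s=2$ by the product rule. It holds for intermediate $s$ by interpolation. Thus $B_2\le C\int\|Q_v\|_{H^s}^2\,dv$.

The variable $y$ moves $\xi$ in the direction $\mathbf 1$. By Plancherel's theorem,
$$\int\|Q_v\|_{H^s}^2\,dv\le C\,\mathbb E\big(1+|\Omega_1+\dots+\Omega_M|\big)^{2s},$$
where the $\Omega$'s are independent, each with density proportional to $|\widehat{\sqrt{p_{i'}}}|^2$ for the corresponding type $i'$. Each has a finite moment of order $2s$ by Assumption 4. Minkowski's inequality gives $B_2\le CM^{2s}\le Cn^4$.

**Step 5: summation.** Steps 2–4 give $\|h_{n,k}\|_*\le Ce^{-\alpha l}w(l)^Cn^{-3}$. Summing over $k\le n$ and over $n$ produces a function $h$ such that
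$$\|h\|_*\le Ce^{-\alpha l}w(l)^C,\qquad g(z)=e^{\alpha z}h(z)\quad\text{on }[l-2,l+2].$$
Let $\tilde\varphi$ be smooth, equal to one on $[-1,1]$, and supported in $(-2,2)$. The Fourier transform of $\tilde\varphi(z-l)e^{\alpha z}$ is bounded by $Ce^{\alpha l}(1+|\omega|)^{-4}$. Hence the Fourier coefficients of $\tilde\varphi(\cdot-l)g$ on $[l-2,l+2]$ satisfy
$$|c_{l,\nu}|\le Ce^{\alpha l}\int|\hat h(\omega)|\,(1+|\pi\nu/2-\omega|)^{-4}\,d\omega .$$
For $s\le2$ we have $\sum_\nu(1+|\nu|)^s(1+|\pi\nu/2-\omega|)^{-4}\le C(1+|\omega|)^s$, which proves the bound. The series converges absolutely to the continuous function $\tilde\varphi(\cdot-l)g$, and this function equals $g$ on $[l-1,l+1]$. ∎

### A.3 Proof of Proposition 1

**Step 1: reduction to a regression problem.** Let $\beta=\mathbb P(I_t=1)$. Then $\beta\ge\mathbb P_a(N_i\ge1)/2\ge1/C$. Since $\{N_i\ge k\}$ is independent of $\varepsilon_{i,k}$, the variable $Z_t$ has density $p$ given $I_t=1$. Summing over the values of $J_t$ gives
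$$\mathbb E[Y_t\mid I_t=1,Z_t=z]=g(z)/\beta=:u(z),$$
$$\mathbb E[Y_t^2\mid I_t=1,Z_t=z]=\frac1\beta\sum_kk(k+1)\,\mathbb E_a[X^2\mathbf 1\{N_i\ge k\}\mid\varepsilon_{i,k}=z]\le Cw(z)^C .$$
The last bound uses $\mathbf 1\{N_i\ge k\}\le N^4/k^4$ and Assumption 3.

**Step 2: the value of the weight program.** Put $\sigma_l^2=\int_{l-1}^{l+1}(1+\psi^2)p$ and $F_l^\star=F_l(\hat\gamma^{\,l})$. We claim that
$$\mathbb EF_l^\star\le C\sigma_l^2. \tag{4}$$
It suffices to bound $F_l$ at the weights $\gamma_t=\psi(Z_t)$. Its first term then has mean at most $\sigma_l^2$.

In the second term, the sums $\sum_{S_l}(\psi b_{l,\nu})(Z_t)$ and $\sum_{S_l}b'_{l,\nu}(Z_t)$ have the same mean. We may therefore center them and bound them separately. For the first sum, bounding the maximum over $\nu$ by a sum over $\nu$ gives an expected contribution of at most $\sigma_l^2\sum_\nu\rho_\nu^{-2}\le C\sigma_l^2$.

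For the second sum, symmetrize with independent random signs $\epsilon_t$. Since $|b'_{l,\nu}|\le C(1+|\nu|)$, Hoeffding's inequality, applied conditionally on the data, gives
$$\mathbb P\Big(\Big|\sum_{t\in S_l}\epsilon_tb'_{l,\nu}(Z_t)\Big|>y\,\rho_\nu\sqrt{|S_l|}\Big)\le4(e+|\nu|)^{-y^2/C},\qquad y>0.$$
Take a union bound over $\nu$ and integrate the tail. The expected contribution is at most $C\,\mathbb E|S_l|/m\le C\sigma_l^2$. This proves (4).

**Step 3: the error on one block.** Let $W_l=Cw(l)^C$, with $C$ large enough for Step 1 and Lemma 2. Define
$$u_l=u\varphi_l=\beta^{-1}\sum_\nu c_{l,\nu}b_{l,\nu},$$
and let $\tilde u_l$ be the part of this series with $|\nu|\le\sqrt m$. Lemma 2 gives
$$\|\tilde u_l'\|_\infty\le CW_l,\qquad \|u_l-\tilde u_l\|_\infty\le \frac{W_l}{\sqrt m},\qquad \frac1\beta\sum_{|\nu|\le\sqrt m}\rho_\nu|c_{l,\nu}|\le CW_l\sqrt{\lambda(m)} .$$

Write $\hat\gamma_t$ for $\hat\gamma^{\,l}_t$, and let all sums over $t$ run over $S_l$. Since $\int\tilde u_l'p=\int\tilde u_l\psi p$, we have
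$$\frac1m\sum_t\hat\gamma_t\varphi_l(Z_t)Y_t-\int g\varphi_l\psi p=E_1+E_2+E_3+E_4,$$
where
$$E_1=\frac1m\sum_t\hat\gamma_t\varphi_l(Z_t)\big(Y_t-u(Z_t)\big),\qquad E_2=\frac1m\sum_t\big(\hat\gamma_t\tilde u_l(Z_t)-\tilde u_l'(Z_t)\big),$$
$$E_3=\frac1m\sum_t\tilde u_l'(Z_t)-\beta\int\tilde u_l'p,\qquad E_4=\frac1m\sum_t\hat\gamma_t(u_l-\tilde u_l)(Z_t)-\beta\int(u_l-\tilde u_l)\psi p .$$
We bound these four terms in turn.

- The weights depend only on the $I_t$ and the recorded $Z_t$. Conditionally on these, $E_1$ is a sum of independent centered terms, with variance at most $W_l^2F_l^\star/m$.
- The maximum in the definition of $F_l$ gives $|E_2|\le CW_l\sqrt{\lambda(m)F_l^\star/m}$.
- The term $E_3$ is a centered average of $m$ i.i.d. variables, so $\mathbb EE_3^2\le CW_l^2\sigma_l^2/m$.
- Cauchy–Schwarz gives $|E_4|\le W_l(\sqrt{F_l^\star}+\sigma_l)/\sqrt m$.

By (4), the error on block $l$ has $L^2$ norm at most $CW_l\sigma_l\sqrt{\lambda(m)/m}$.

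**Step 4: summation.** Assumption 4 gives $\sigma_l\le C_qw(l)^{-q}$ for every $q$, so $\sum_lW_l\sigma_l\le C$. Lemma 1 and Minkowski's inequality yield the first assertion.

The sample mean of the statistics has mean square error at most $C/m$. The true values $(x,\partial_ix)$ are bounded, and $x_0$ is bounded below. Hence (2) is Lipschitz in these arguments on a neighborhood of fixed size around the true values. It follows that $\min\{1,\|\hat H-\nabla f\|^2\}$ is at most $C$ times the squared error of the arguments. This gives the second assertion. ∎

### A.4 Proofs of Theorems 1 and 2

Let $\mathcal E_n=\{\|\bar\vartheta_n-\vartheta^\star\|<r_0/2\}$. A median of $n$ estimates can have error at least $\Delta/3$ only if at least half of the estimates do. At each grid point, this has probability at most $2^n16^{-n/2}=2^{-n}$. If it happens at no grid point, then $f(\bar\vartheta_n)<f^\star+\Delta$, and Assumption 1(b) implies $\mathcal E_n$. Hence $\mathbb P(\mathcal E_n^c)\le|\mathcal G|2^{-n}$.

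On $\mathcal E_n$ we have $\|\vartheta_n-\vartheta^\star\|\le r_0$. Assumption 1(a) then gives
$$\|\vartheta_n-\eta\nabla f(\vartheta_n)-\vartheta^\star\|^2\le(1-\delta)\|\vartheta_n-\vartheta^\star\|^2 .$$
On $\mathcal E_{n+1}$, the next projection is onto a convex set containing $\vartheta^\star$, so it does not increase the distance to $\vartheta^\star$. Now use $\|y+y'\|^2\le(1+\delta/2)\|y\|^2+(1+2/\delta)\|y'\|^2$ and the boundedness of $\Theta$. On $\mathcal E_n\cap\mathcal E_{n+1}$ we obtain
$$\|\vartheta_{n+1}-\vartheta^\star\|^2\le(1-\delta/2)\|\vartheta_n-\vartheta^\star\|^2+C\min\{1,\|\hat H_n-\nabla f(\vartheta_n)\|^2\}.$$

Given the past, the $m_n$ cycles run at $\vartheta_n$ are i.i.d., so Proposition 1 applies. Writing $e_n=\mathbb E\|\vartheta_n-\vartheta^\star\|^2$, we get
$$e_{n+1}\le(1-\delta/2)e_n+C\lambda(m_n)(1+\delta/4)^{-n}+C2^{-n}.$$
Since $(1-\delta/2)(1+\delta/4)<1$ and $\lambda$ is nondecreasing, induction gives $e_n\le C\lambda(m_n)/m_n$. This proves Theorem 1.

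Next, $f(\vartheta)-f^\star\le C\|\vartheta-\vartheta^\star\|^2$ on $\Theta$. Within distance $r_0$ this follows by integrating the gradient bound, and elsewhere it follows because $f$ is bounded. The function $x_0$ is bounded as well. The regret of epoch $n$ is therefore at most
$$C\,(m_0|\mathcal G|+m_ne_n)\le C\lambda(m_n).$$
The first $T$ cycles meet $O(\log T)$ epochs, each with $m_n\le CT$. This proves Theorem 2. ∎

## Appendix B Proofs for Section 3.3

**Proof of Theorem 3.** Take $\Theta=[-1,1]$ and $a(\vartheta)=(\vartheta,0)$. A cycle requests one duration of each of two types, $D_1$ and $D_2$. It reports $X_0=1$ and $X_1=\chi(\log D_1-\log D_2)$, where $|\chi|\le1$. With $\kappa=(\vartheta^2,1)$,
$$f(\vartheta)=\vartheta^2+\mathbb E\chi(\vartheta+\varepsilon_1-\varepsilon_2).$$
Assumptions 2 and 3 hold. In each construction below, $1\le f''\le3$ and the minimizer is interior. Thus Assumption 1 holds with $r_0=5$, and
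$$R(T)\ge\frac12\sum_{t\le T}\mathbb E(\vartheta^{(t)}-\vartheta^\star)^2 . \tag{5}$$
Whatever the policy does, its observations are equivalent to i.i.d. copies of $(\varepsilon_1,\varepsilon_2)$. Only the law of $\varepsilon_1$ will be unknown.

**(a)** Let $\chi=\cos$, let $\varepsilon_2\sim N(0,1)$, and let $\varepsilon_1\sim N(u,1)$ with $|u|\le1/2$. Then $f(\vartheta)=\vartheta^2+e^{-1}\cos(\vartheta+u)$. The minimizer solves $2\vartheta^\star=e^{-1}\sin(\vartheta^\star+u)$, so $|\vartheta^\star|<0.2$ and
$$\frac{d\vartheta^\star}{du}=\frac{e^{-1}\cos(\vartheta^\star+u)}{2-e^{-1}\cos(\vartheta^\star+u)}\ge0.1 .$$
Give $u$ a smooth prior that vanishes at the endpoints and has finite Fisher information $I_0$. By the van Trees inequality (Gill and Levit, 1995), any estimator of $\vartheta^\star(u)$ from $t$ observations has Bayes mean square error at least $(\mathbb E\,d\vartheta^\star/du)^2/(t+I_0)$. Summing in (5) proves (a).

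**(b) and (c).** Let $\phi$ be the standard normal density. For large $K$ and $|b|\le1/2$, consider the density
$$p_b(z)=\phi(z)(1+b\sin Kz).$$
For each integer $j\ge0$, the function $\sqrt{p_b}-\sqrt\phi$ has $H^j$ norm at most $C_j|b|K^j$. By interpolation, $\|\sqrt{p_b}\|_{H^s}\le C$ whenever $|b|\le K^{-s}$. All moments of $w$ under $p_b$ are uniformly bounded. If $|b|K\le1$, the score is at most $|z|+C$ in absolute value. Also,
$$\int e^{\mathrm iKz}p_b(z)\,dz=\mathrm ib/2+O(e^{-K^2/2}).$$

Let $\varepsilon_1$ have density $p_{\pm b_1}$, with the sign unknown. The remaining choices are as follows.

- For (b), let $\varepsilon_2$ have density $p_{b_2}$, and set $\chi(z)=\sin Kz$. Take $b_1=K^{s-2}/2$, $b_2=K^{-s}/2$ and $K=T^{1/(4-2s)}$. Put $h=b_1b_2/4=K^{-2}/16$.
- For (c), remove the second type and set $X_1=-\cos(K\log D_1)$, which violates Assumption 2. Take $b_1=K^{-s}/2$ and $K=T^{1/(2s)}$. Put $h=b_1/2=K^{-s}/4$.

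In both cases the densities meet the stated conditions uniformly in $T$. We have $b_1^2=1/(4T)$ and $hK^2\le1/4$. The two objectives are
$$f_\pm(\vartheta)=\vartheta^2\pm h\sin K\vartheta+\text{remainder},$$
where the remainder has $C^2$ norm $O(K^2e^{-K^2/2})$. For large $T$, we thus have $1\le f_\pm''\le3$ and $f'_\pm(0)=\pm hK(1+o(1))$. The minimizers $\vartheta^\star_\pm$ are interior and lie on opposite sides of zero, each at distance at least $hK/4$.

The Kullback–Leibler divergence between $p_{b_1}$ and $p_{-b_1}$ is at most their $\chi^2$ divergence, which is at most $8b_1^2$. The laws $P_\pm$ of the first $T$ observations therefore have divergence at most $2$. The Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6) gives $\int\min(dP_+,dP_-)\ge e^{-2}/2$.

For every $\vartheta$, we have $(\vartheta-\vartheta_+^\star)^2+(\vartheta-\vartheta_-^\star)^2\ge(hK)^2/8$. By (5), the two regrets sum to at least $cT(hK)^2$. This quantity is of order $T^{(1-s)/(2-s)}$ in case (b), and of order $T^{1/s}$ in case (c). ∎

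## Appendix C Proofs for Section 4

**Proof of Proposition 2.** Rescaling all durations preserves the order of events, and hence all decisions. It preserves counts and rescales time integrals. This gives Assumption 2.

For Assumption 3, let $A$ be a small neighborhood of $a(\Theta)$. In case (a), choose it so that the load is at most some $\rho_0<1$ on $A$. The cycle contains its first interarrival time, so $x_0$ is bounded below.

Fix $a\in A$, and force one controlled duration to equal $v$. Let $\mathcal N$ be the number of arrivals in the cycle. We show that, for every $q$,
$$\mathbb P(\mathcal N>M)\le C_qM^{-q}\qquad\text{for all }M\ge C(1+v). \tag{6}$$

Let $t_M$ be the sum of the first $M$ interarrival times. The first $M$ customers request at most $2LM$ service and patience durations. Steps 1 and 2 use finitely many sums of $O(M)$ i.i.d. durations, truncated durations or class indicators. All these variables have moments of every order, uniformly on $A$. By Rosenthal's inequality, each sum is within $\epsilon M$ of its mean outside an event of probability $C_qM^{-q}$, for any fixed $\epsilon>0$. The forced value does not affect this conclusion once $M\ge C(1+v)$. In Steps 1 and 2 we work on the event that these estimates hold and $\mathcal N>M$.

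**Step 1: the population is often small.** There are constants $\bar n$ and $c_0>0$ such that the population is at most $\bar n$ during at least $c_0M$ time units of $[0,t_M)$.

- In case (a), all servers are busy whenever at least $c$ customers are present. The total length of such times is at most the total service requirement divided by $c$. For small $\epsilon$, this is at most $t_M(1+\rho_0)/2$.
- In case (b), the claim follows from $t_M\ge M/C$.
- In case (c), the time integral of the population is at most the sum of all requested service and patience durations, which is at most $CM$. The population therefore exceeds $\bar n$ for at most $CM/\bar n$ time units. Take $\bar n$ large.

**Step 2: there are many chances to empty.** Call a time *good* if three conditions hold: the population is at most $\bar n$, the last arrival occurred at most $K$ time units ago, and every service in progress has total duration at most $K$.

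The time in $[0,t_M)$ during which one of the last two conditions fails is bounded by sums of terms $D_{i,k}\mathbf 1\{D_{i,k}>K\}$. For large $K$ and small $\epsilon$, it is at most $c_0M/2$. Good times therefore have total length at least $c_0M/2$. Each interarrival interval contains at most $K$ units of good time, so at least $c_0M/(2K)$ intervals contain a good time.

**Step 3: each chance succeeds with positive probability.** Start a *trial* at the first good time of each interarrival interval, omitting the interval whose length is forced, if there is one. Call the trial a *success* if, by the next arrival, the cycle ends or a forced service duration is newly requested.

At the start of a trial, condition on $U$ and on all requested durations except the current interarrival time. Of that time, we know only that it exceeds its current age. Consider the event that the following two conditions hold:

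- the current interarrival time exceeds $K+\bar nLK$;
- the next $\bar nL$ unused durations of each service type, apart from the forced one, are at most $K$.

For large $K$, this event has conditional probability at least some $\pi_0>0$, because interarrival times have unbounded support. On this event the trial succeeds. Indeed, unless the forced duration is requested, at most $\bar nL$ services remain, each of length at most $K$. Some service is in progress until the network is empty, so it empties before the next arrival.

The outcome of each trial is known before the next trial starts. The probability that the first $n$ trials occur and contain at most one success is therefore at most $\mathbb P(\mathrm{Bin}(n,\pi_0)\le1)$, which decays exponentially in $n$. On $\{\mathcal N>M\}$, the first $M$ intervals contain at most one success. By Step 2, they contain at least $c_0M/(2K)-1$ trials, outside an event of probability $C_qM^{-q}$. This proves (6).

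From (6) we obtain $\mathbb E\mathcal N^q\le C_q(1+v)^q$. We also have $N\le(2L+1)\mathcal N$, and
$$\mathbb EX_0^q\le\sum_n(\mathbb Et_n^{2q})^{1/2}\,\mathbb P(\mathcal N\ge n)^{1/2}\le C_q(1+v)^{C_q}.$$
Finally, $\|X\|\le C(N+X_0)^C$, and $v=e^{a_i+z}\le Cw(z)$ when $\varepsilon_{i,k}=z$. Assumption 3 follows. ∎

Corollary 1 follows from Proposition 2 and Theorems 1 and 2.
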